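\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\B{{\mathcal B}}
\def\X{{\mathcal X}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\N{{\mathcal N}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\ep{{\varepsilon}}
\def\ul{\underline}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\def\sgn{\mathop{\mathrm{sgn}}\nolimits}
\DeclareMathOperator*{\slim}{s-lim}

\title[Zero resonances and the critical exponent]{Zero resonances and the critical exponent for nonlinear higher-order Schr\"odinger equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

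\begin{document}

\begin{abstract}
We study small localized solutions of $i\partial_tu=Hu+\alpha|u|^{p-1}u$ on the line, where $H=(-\Delta)^m+V$, $m\ge2$, $V\in C_0^\infty(\R)$ and $H$ has no eigenvalues. Let $\nu\in\{0,\dots,m\}$ be the least order of growth of a nontrivial solution of $H\varphi=0$. We first prove sharp decay and scattering in $L^2$ and $L^\infty$ for
$$
p>p_c:=\max\Big\{3,\ 1+\frac{2m}{\nu+1}\Big\},
$$
under a smoothness condition on the nonlinearity which is void for $m=2$. Next, if zero is a regular point of $H$, we prove modified scattering with the decay rate $t^{-1/2}$ for the cubic equation of every order. Finally, we show that $p_c$ is sharp for linear behavior in $L^\infty$. Thus an arbitrarily small repulsive potential lowers the critical exponent from $2m+1$ to $3$. For $\Delta^2+V$ the exponent is $3$, $3$ or $5$ according as zero is a regular point, a first kind resonance or a second kind resonance, although the wave operators are bounded on $L^p$, $1<p<\infty$, in all three cases.
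\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $m\ge2$, $D=-i\partial_x$, $H_0=D^{2m}$ and $H=H_0+V(x)$ on $\R$. For $m=2$ this is the bi-Schr\"odinger operator. Throughout the paper we assume that
\begin{equation}\label{A}
V\in C_0^\infty(\R)\ \text{is real-valued and $H$ has no eigenvalues.}
\end{equation}
Then the wave operators
$$
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}
$$
exist and are unitary on $L^2(\R)$ (see \cite{Agmon,Hormander}). Mizutani--Wan--Yao \cite{MWY} proved for $m=2$ that $W_\pm$ and $W_\pm^*$ are bounded on $L^r(\R)$, $1<r<\infty$, for every type of zero energy. Cheng--Soffer--Wu--Yao \cite{CSWY1} extended this to all $m$. The application which \cite{MWY} singles out for such bounds is the nonlinear equation
\begin{equation}\label{NLS}
i\partial_tu=Hu+N(u),\qquad N(u)=\alpha|u|^{p-1}u,\qquad u(0)=u_0,
\end{equation}
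where $\alpha\in\R$. The first question about \eqref{NLS} is for which $p$ its small localized solutions behave like linear ones, and what happens at the borderline.

The bounds for $W_\pm$ transfer the decay estimates of $e^{-itH_0}$ to $e^{-itH}$. The best rate in these estimates is $t^{-1/2m}$, which makes $|u|^{p-1}$ integrable in time only if $p>2m+1$. They are also the same for all types of zero energy.

The purpose of this paper is to show that the true answer is different. The critical exponent is determined by the type of zero energy, and in the generic case it equals $3$ for every $m$. Specifically, we obtain:
\begin{itemize}
\item decay at the linear rate and scattering above the critical exponent, for all types of zero energy;
\item modified scattering for the cubic equation in the generic case;
\item failure of linear behavior at and below the critical exponent.
\end{itemize}

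\subsection{Main results}
The solutions of $H\varphi=0$ form a space of dimension $2m$, and each of them is a polynomial of degree less than $2m$ near $+\infty$ and near $-\infty$. Requiring both degrees to be at most $m$ imposes $2m-2$ conditions. Hence the following definition makes sense.

\begin{definition}\label{def_nu}
Let $\nu\in\{0,1,\dots,m\}$ be the least integer such that $H\varphi=0$ has a nonzero solution with $|\varphi(x)|\lesssim\<x\>^\nu$. Zero is a {\it regular point} of $H$ if $\nu=m$, and a {\it resonance of the $(m-\nu)$-th kind} otherwise. We set
$$
\sigma=\min\Big\{\frac12,\ \frac{\nu+1}{2m}\Big\},\qquad p_c=1+\frac1\sigma,\qquad s=\min\Big\{m,\ \nu+\frac12\Big\}.
$$
\end{definition}

This classification agrees with those in \cite{SWY,MWY,CSWY1}. The initial data are measured by
$$
\|u_0\|_\Sigma=\|u_0\|_{H^M}+\|\<x\>^Mu_0\|_{L^2},\qquad M=(2m-1)(m+1).
$$
To describe the scattering states we write $\ul\kappa=\min\{\kappa,1\}$ and $\Lambda g=\partial_\xi(\xi g)$, and put
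\begin{equation}\label{BX}
\|g\|_\B=\sup_{\kappa>0}\ul\kappa^{-s}\|g\|_{L^2(|\xi|\le\kappa)},\qquad\|g\|_\X=\|g\|_\B+\|\Lambda g\|_\B.
\end{equation}
Let $\X_H=W_+\mathcal F^{-1}\X$, where $\mathcal F$ is the unitary Fourier transform. We shall see that $\Sigma\subset\X_H$.

\begin{theorem}\label{theorem_1}
Let $p>p_c$. If $m\ge3$, assume in addition that $p\ge2m-1$ or that $p$ is an odd integer. Then there are $\ep_0,\rho>0$ such that, if $\ep=\|u_0\|_\Sigma\le\ep_0$, the equation \eqref{NLS} has a unique solution $u\in C([0,\infty);H^1)$, and the following statements hold for $t\ge1$:
\begin{itemize}
\item[(1)] $\|u(t)\|_{L^\infty}\lesssim\ep t^{-\sigma}$.
\item[(2)] There is $u_+\in\X_H$ such that
$$
\|u(t)-e^{-itH}u_+\|_{L^2}+t^\sigma\|u(t)-e^{-itH}u_+\|_{L^\infty}\lesssim\ep^pt^{-\rho}.
$$
\end{itemize}
\end{theorem}

In the regular case $p_c=3$, and the next theorem describes the critical equation. For $t>0$ let
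\begin{equation}\label{phase}
k(t,x)=\sgn(x)\Big(\frac{|x|}{2mt}\Big)^{\frac1{2m-1}},\qquad\phi(t,x)=xk-tk^{2m}.
\end{equation}

\begin{theorem}\label{theorem_2}
Let $m\ge2$ be arbitrary, let zero be a regular point of $H$ and let $p=3$. Then there are $\ep_0,\rho>0$ such that, if $\ep=\|u_0\|_\Sigma\le\ep_0$, the equation \eqref{NLS} has a unique solution $u\in C([0,\infty);H^1)$, and the following statements hold for $t\ge1$:
\begin{itemize}
\item[(1)] $\|u(t)\|_{L^\infty}\lesssim\ep t^{-1/2}$.
\item[(2)] There is a bounded continuous function $U$ with $U(0)=0$ and $\|U\|_{L^2}=\|u_0\|_{L^2}$ such that
$$
u(t,x)=\frac1{\sqrt t}\,U\Big(\frac xt\Big)\exp\Big(i\phi(t,x)-i\alpha\Big|U\Big(\frac xt\Big)\Big|^2\log t\Big)+r(t,x),
$$
where $\|r(t)\|_{L^\infty}\lesssim\ep t^{-1/2-\rho}$ and $\|r(t)\|_{L^2}\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

The last theorem shows that neither $\sigma$ nor $p_c$ can be improved.

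\begin{theorem}\label{theorem_3}$ $
\begin{itemize}
\item[(1)] For all $u_+$ outside a proper closed subspace of $\mathcal S(\R)$ one has
$$\liminf_{t\to\infty}t^\sigma\|e^{-itH}u_+\|_{L^\infty}>0.$$
\item[(2)] Let $\alpha\ne0$, $1<p\le p_c$ and $u_+\in\X_H$. Suppose that $u\in C([T,\infty);H^1)$ solves the equation in \eqref{NLS} and $\|u(t)-e^{-itH}u_+\|_{L^\infty}=o(t^{-\sigma})$. Then $\|e^{-itH}u_+\|_{L^\infty}=o(t^{-\sigma})$. If $p_c=3$, then $u_+=0$.
\end{itemize}
\end{theorem}

Table 1 summarizes the results for the bi-Schr\"odinger operator.

\begin{table}[htb]
\centering
\begin{tabular}{|c||c|c|c|c|}\hline
Zero energy&$\nu$&Decay&Linear behavior in $L^\infty$&Modified scattering\\\hline
regular point&$2$&$t^{-1/2}$&iff $p>3$&$p=3$\\\hline
first kind&$1$&$t^{-1/2}$&iff $p>3$&\\\hline
second kind&$0$&$t^{-1/4}$&iff $p>5$&\\\hline
\end{tabular}
\vspace{0.3cm}
\caption{Small solutions of \eqref{NLS} for $H=\Delta^2+V$}
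\end{table}

\subsection{Further remarks on eigenvalues and potentials}

\subsubsection{Examples}
If $V=0$, then $\nu=0$ and $p_c=2m+1$. If $V\ge0$ and $V\not\equiv0$, then zero is regular. Indeed, a solution $\varphi=O(\<x\>^{m-1})$ has compactly supported $m$-th derivative, so $\int|\varphi^{(m)}|^2+V|\varphi|^2=0$ and $\varphi$ is a polynomial vanishing on an interval. If $xV'\le0$, then $V\ge0$ and $H$ has no eigenvalues \cite[Theorem 1.11]{FSWY}. Hence Theorem \ref{theorem_2} applies to every nonzero repulsive $V\in C_0^\infty(\R)$, however small, and to both signs of $\alpha$. Of course $\ep_0$ depends on $V$.

\subsubsection{What is not covered}
Some spectral assumption is needed, since small standing waves bifurcate from a simple negative eigenvalue. The smoothness and compact support of $V$ are stronger than the hypotheses of \cite{MWY}, and neither they nor the index $M$ are optimized. In the resonant cases we do not determine the asymptotics for $p\le p_c$. In particular, Theorem \ref{theorem_3} does not exclude scattering in $L^2$ alone when $3<p\le p_c$.

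\subsection{More related background}
For $m=1$ and $V=0$, linear scattering fails for $p\le3$ \cite{Barab}. Modified scattering for $p=3$ goes back to Ozawa \cite{Ozawa} and Hayashi--Naumkin \cite{HN98}; see also \cite{LS,IT}. With a potential, scattering for $p>3$ is due to Cuccagna--Georgiev--Visciglia \cite{CGV}, and modified scattering to Naumkin \cite{Naumkin}, Delort \cite{Delort}, Germain--Pusateri--Rousset \cite{GPR} and Chen--Pusateri \cite{CP1,CP2}. The vanishing of the distorted Fourier transform at zero for generic potentials is an important tool there. For $m=1$, however, it changes neither the decay rate nor the critical exponent.

For $m=2$ and $V=0$, Hayashi--Mendez-Navarro--Naumkin \cite{HMN} proved small data scattering for $p>5$, and Hayashi--Naumkin \cite{HN15} studied the critical case. Segata \cite{Segata} constructed modified wave operators for the free cubic equation, for prescribed final states which vanish at zero frequency. The free nonlinear flow does not preserve this vanishing. In our setting the potential imposes it at all times, and this gives access to the initial value problem.

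The linear theory of $(-\Delta)^m+V$ is developed in \cite{FSWY,SWY,MWY,CSWY1,CSWY2} and the references there. We know of no earlier scattering result for the initial value problem \eqref{NLS} with $m\ge2$, $V\ne0$ and $p\le2m+1$.

\subsection{The outline of the proof}
We use the two commuting operators
\begin{equation}\label{SZ}
S=2mt\partial_t+x\partial_x,\qquad Z=x(\partial_x-ik)=e^{i\phi}x\partial_xe^{-i\phi}.
\end{equation}
Since $S\phi=0$, both act on $e^{-i\phi}u$ as vector fields. By gauge invariance, $N(u)$ is then estimated by Moser's inequality, and no multilinear analysis of the distorted Fourier transform is needed. We propagate $m$ derivatives in $S$ and $Z$, with a weight which measures the smallness of $u$ at low velocity.

\vskip0.15cm
$\bullet$ {\it\underline{On the $S$-derivatives.}} The iterated commutators of $W_+$ with $S$ are bounded. This controls the waves created by $N(u)$ at a point $(t,x)$ with frequency $|\xi|\gtrsim|k|$. For $|\xi|\ll|k|$ we use instead the $Z$-regularity of $N(u)$ and the fact that the generalized eigenfunctions vanish to order $\nu$ at $\xi=0$. This is where the type of zero energy enters.

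\vskip0.15cm
$\bullet$ {\it\underline{On the $Z$-derivatives.}} On solutions, $S$ has the symbol $i\xi(x-2mt\xi^{2m-1})$. It therefore controls $Z$ except near $\xi=0$. The part of $u$ near $\xi=0$ hardly moves, and we estimate it separately.

\vskip0.15cm
$\bullet$ {\it\underline{On the cubic equation.}} Here the weighted norms may grow slowly. The sharp decay is recovered from an ordinary differential equation along rays.

\vskip0.15cm
Several ideas are borrowed. The use of the scaling field together with an elliptic estimate comes from work on the modified KdV equation \cite{HN99,HG}. Regularity with respect to a family of operators such as \eqref{SZ} is the module regularity of microlocal analysis; see \cite{GGH} for its use when $m=1$. Lemma \ref{lemma_smoothing} is a form of local smoothing \cite{KPV}. The argument along rays follows \cite{LS,IT}, and the case $p_c=3$ of Theorem \ref{theorem_3} follows \cite{Glassey,Barab}.

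\subsection{Organization of the paper}
Section \ref{section_prelim} contains the structure of $W_+$ and the local theory. Section \ref{section_integrals} gives three linear estimates, and Section \ref{section_weighted} the weighted estimates for solutions. Theorems \ref{theorem_1} and \ref{theorem_2} are proved in Section \ref{section_scattering} and Theorem \ref{theorem_3} in Section \ref{section_sharp}. Standard tools are recalled in Appendix \ref{appendix}.

\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|$ is the norm of $L^2(\R)$ and $\omega(\xi)=\xi^{2m}$. Implicit constants may depend on $m,V,p,\alpha$. We fix $R\ge1$ with $\supp V\subset(-R/2,R/2)$ and put $q=2m^2/(2m-1)\in(m,m+1)$.
\item $\chi\in C_0^\infty((-2,2))$ is even, $0\le\chi\le1$, and $\chi=1$ on $[-1,1]$.
\item $\tau=tk^{2m}$ and $\lambda(t,x)=((1+\tau)/t)^{1/2m}$. Thus $S\tau=0$ and $t\lambda^{2m-1}\approx|x|+t^{1/2m}$.
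\item $I_0(t)=\{x:\tau\le1\}$ and $I_j(t)=\{x:2^{j-1}\le\tau\le2^j\}$ for $j\ge1$. The frequency and length scales of $I_j(t)$ are
$$
\lambda_j(t)=(2^j/t)^{1/2m},\qquad X_j(t)=t\lambda_j(t)^{2m-1},\qquad\lambda_jX_j=2^j.
$$
\item $\beta_0=\chi(\tau)$ and $\beta_j=\chi(2^{-j}\tau)-\chi(2^{1-j}\tau)$ for $j\ge1$. Then $\sum_j\beta_j=1$, $S\beta_j=0$ and $\supp\beta_j\subset I_j\cup I_{j+1}$. For $j\ge1$ we have $mX_j\le|x|\le4mX_j$ on $\supp\beta_j$.
\item $j_0\ge5$ is a large fixed integer. In particular $X_j(t)\ge2R$ for $j\ge j_0$ and $t\ge1/2$.
\item For functions $F(t,x)$ and $h(t)$ we set
$$
|F|_{l,j}(t)=\sum_{a+b\le l}\|S^aZ^bF(t)\|_{L^2(I_j(t))},\qquad[h]_T=\Big(\frac1T\int_{T/2}^T|h|^2dt\Big)^{1/2},
$$
where only $b=0$ is allowed when $j=0$.
\end{itemize}

\section{Preliminaries}\label{section_prelim}

\subsection{Stationary representation of the wave operator}
Let $\zeta_l=e^{i\pi l/m}$, $0\le l\le m$. For $\xi\ne0$ the kernel of $R_0^-(\xi)=(H_0-\omega(\xi)+i0)^{-1}$ is
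\begin{equation}\label{resolvent}
\frac{i}{2m|\xi|^{2m-1}}\sum_{l=1}^m\zeta_le^{i\zeta_l|\xi||x-y|}.
\end{equation}
We use the following facts from \cite{Agmon} and \cite[Chapter 14]{Hormander}. Under \eqref{A}, the equation $\psi+R_0^-(\xi)V\psi=e^{ix\xi}$ has a unique solution $\psi(\cdot,\xi)$ for every $\xi\ne0$. Moreover, $W_+\mathcal F^{-1}=T_\psi$, where for any kernel $\Psi$ we write
$$
T_\Psi g(x)=(2\pi)^{-1/2}\int\Psi(x,\xi)g(\xi)d\xi.
$$
In particular $T_\psi$ is unitary and $e^{-itH}=T_\psi e^{-it\omega}T_\psi^*$.

\begin{definition}
A kernel $\Psi$ is {\it admissible} if it has the following two properties for $\xi\ne0$:
\begin{itemize}
\item for $|x|\le R$, $\Psi=e^{ix\xi}\Psi_0$, where all $\partial_x^a(\xi\partial_\xi)^b\Psi_0$ are bounded;
\item for $\pm x>R$, $\Psi=\sum_{l=0}^mc_l^\pm(\xi)e^{i\zeta_l|x\xi|}$, where $|(\xi\partial_\xi)^bc_l^\pm(\xi)|\le C_be^{R|\xi|\mathrm{Im}\,\zeta_l/2}$ for all $b$.
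\end{itemize}
\end{definition}

The terms with $0<l<m$ are $O(e^{-c|x\xi|})$, and we call them {\it evanescent}. An admissible kernel is bounded, and $T_\Psi$ is bounded on $L^2$. For $|x|\le R$ this follows from \eqref{app_sep}. For $|x|>R$ it follows from Plancherel's theorem and the $L^2$-boundedness of the Laplace transform. If $\Psi$ is admissible, then so is $(x\partial_x-\xi\partial_\xi)\Psi$.

\subsection{Expansion of the generalized eigenfunctions}

\begin{lemma}\label{lemma_psi}
The kernel $\psi$ is admissible. From each of the half-lines $\pm\xi>0$, the coefficients $c_l^\pm$ and the function $\psi(x,\cdot)$ extend holomorphically to a fixed disc around $\xi=0$. Both extensions of $\psi$ vanish to order at least $\nu$ at $\xi=0$ for all $x$, and for at least one of them the coefficient of $\xi^\nu$ is not identically zero.
\end{lemma}

\begin{proof}
{\it Step 1: High energy.} On $[-R,R]$ the function $\Psi_0=e^{-ix\xi}\psi$ solves $(1+G_\xi)\Psi_0=1$, where
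$$
G_\xi h(x)=\frac{i}{2m|\xi|^{2m-1}}\sum_{l=1}^m\sum_\pm\zeta_l\int_0^\infty e^{i(\zeta_l|\xi|\pm\xi)r}(Vh)(x\pm r)dr.
$$
The exponentials are bounded, and $\xi\partial_\xi$ acts on them as $r\partial_r$. Integration by parts in $r$ produces no boundary term. Hence $(\xi\partial_\xi)^bG_\xi$ maps $C^{n+b}[-R,R]$ to $C^n[-R,R]$ with norm $O(|\xi|^{1-2m})$. A Neumann series and differentiation of the equation give the bounds on $\Psi_0$ for large $|\xi|$. For $\pm x>R$, \eqref{resolvent} gives
\begin{equation}\label{exterior}
\psi=e^{ix\xi}-\sum_{l=1}^m\frac{i\zeta_le^{i\zeta_l|x\xi|}}{2m|\xi|^{2m-1}}\int e^{i(\xi\mp\zeta_l|\xi|)y}V(y)\Psi_0(y,\xi)dy.
\end{equation}
Here $\xi\partial_\xi$ acts on the last exponential as $y\partial_y$. This gives the bounds on $c_l^\pm$ for large $|\xi|$.

{\it Step 2: Low energy.} We consider $\xi>0$, the other case being the same. The compact operator $G_\xi$ is meromorphic in $\xi\in\mathbb C$, and its only pole, at $0$, has a principal part of finite rank. By the meromorphic Fredholm theorem and \eqref{exterior}, $\Psi_0$ and $c_l^\pm$ are meromorphic. They have no poles on $(0,\infty)$.

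Suppose that the largest order $n$ of a pole of the $c_l^\pm$ at $0$ is positive, and let $d_l^\pm=\lim_{\xi\to0}\xi^nc_l^\pm(\xi)$. For $g\in C_0^\infty((0,\infty))$ and $\pm y>0$ we have, as $\theta\to+0$,
$$
\int\theta^n\psi(y/\theta,\theta\xi)g(\xi)d\xi\longrightarrow\int\xi^{-n}\sum_ld_l^\pm e^{i\zeta_l\xi|y|}g(\xi)d\xi.
$$
Since $T_\psi$ is unitary, the left side is $O(\theta^n)$ in $L^2(dy)$. So the limit vanishes for all $g$, and all $d_l^\pm$ are zero, a contradiction.

Thus the $c_l^\pm$ are holomorphic at $0$. So is $\psi$, since it solves $H\psi=\omega\psi$ with holomorphic Cauchy data at $x=R$. This proves admissibility. The coefficient of $\xi^n$ in $\psi$ is a polynomial of degree at most $n$ on each of $\pm x>R$. The first nonzero coefficient solves $H\varphi=0$, so its index is at least $\nu$.

{\it Step 3: The exact order.} Suppose that both extensions vanish to order $\nu+1$. Let $\varphi$ be as in Definition \ref{def_nu} and $\varphi_L=\chi(x/L)\varphi$. Then $\|\varphi_L\|+L^{2m}\|H\varphi_L\|\lesssim L^{\nu+1/2}$. For fixed $x$ and large $L$, the formula $\varphi_L=T_\psi T_\psi^*\varphi_L$ and the Schwarz inequality give
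$$
|\varphi(x)|\le C_xL^{\nu+1/2}\big\||\xi|^{\nu+1}\<L\xi\>^{-2m}\big\|\le C_x'L^{-1}.
$$
Hence $\varphi=0$, a contradiction.
\end{proof}

Put $\psi_l=(x\partial_x-\xi\partial_\xi)^l\psi$ and $\hat S=2mt\partial_t-\Lambda$. The kernels $\psi_l$ are admissible and smooth in $x$, and $\hat S$ commutes with multiplication by functions of $t\omega$. Integration by parts gives $ST_{\psi_l}=T_{\psi_l}\hat S+T_{\psi_{l+1}}$ and $\hat ST_{\psi_l}^*=T_{\psi_l}^*S+T_{\psi_{l+1}}^*$. Therefore
\begin{equation}\label{commute}
\begin{aligned}
S^aT_\psi e^{-it\omega}&=\sum_{l\le a}\binom alT_{\psi_l}e^{-it\omega}\hat S^{a-l},\\
\hat S^ae^{it\omega}T_\psi^*&=\sum_{l\le a}\binom ale^{it\omega}T_{\psi_l}^*S^{a-l}.
\end{aligned}
\end{equation}
If $G,\hat SG\in L^1([0,T];L^2)$, then also
\begin{equation}\label{Sint}
\hat S\int_0^tG\,dt'=\int_0^t(\hat S+2m)G\,dt'.
\end{equation}
This is clear when $G$ vanishes near $t=0$. In general it follows on multiplying $G$ by $1-\chi(t/\theta)$ and letting $\theta\to0$.

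\subsection{Local theory}
Until the end of Section \ref{section_scattering} we assume that $p\ge3$, and that $p$ is an odd integer or $p\ge2m-1$. Then $N\in C^{2m-1}$.

In the coordinates $\theta=\frac1{2m}\log t$ and $y=xt^{-1/2m}$ we have $S=\partial_\theta$ and $x\partial_x=\partial_{\log|y|}$. For $j\ge1$, each component of $\{T/2\le t\le T,\ x\in I_j(t)\}$ is a rectangle in $(\theta,\log|y|)$ whose size does not depend on $T$ and $j$. We apply Moser's inequality \eqref{app_Moser} to $N(e^{-i\phi}u)=e^{-i\phi}N(u)$ on these rectangles, and on the lines $y=\mathrm{const}$ when $j=0$. For $l\le m$ this gives
\begin{equation}\label{Moser}
\big[|N(u)|_{l,j}\big]_T\lesssim\Big(\sup_{T/2\le t\le T}\|u(t)\|_{L^\infty(I_j(t))}\Big)^{p-1}\big[|u|_{l,j}\big]_T.
\end{equation}
Similarly, Sobolev's inequality in $\theta$ gives
\begin{equation}\label{trace}
\|F(t)\|_{L^2(I_j(t))}\lesssim\frac1t\int_{t/2}^t\big(\|F\|_{L^2(I_j)}+\|SF\|_{L^2(I_j)}\big)dt'.
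\end{equation}

Since $H^1\subset L^\infty$, the equation \eqref{NLS} has a unique maximal solution in $H^1$. Its $L^2$-norm is conserved, and it can be continued as long as $\|u\|_{L^\infty}$ stays bounded.

\begin{lemma}\label{lemma_local}
Let $\ep=\|u_0\|_\Sigma\le1$ and $|u|\le1$ on $[0,T]\times\R$. Then, for $0\le t\le T$ and $a\le m$,
$$
\|\<x\>^{5/6}u(t)\|_{L^\infty}+\|\<x\>^qN(u(t))\|+\|S^au(t)\|+\|S^aN(u)\|_{L^2([0,T]\times\R)}\le C_T\ep.
$$
\end{lemma}

\begin{proof}
Replace $N(z)$ by $\chi(|z|)N(z)$, which is globally Lipschitz. The Picard iterates $u^{(n)}$ converge to $u$ in $C([0,T];L^2)$ and are bounded by $C_T\ep$ in $H^1$, hence in $L^\infty$.

Let $Y_l=H^{(2m-1)l}\cap\<x\>^{-l}L^2$, where $l=m+1$ if $p$ is an odd integer and $l=1$ otherwise. The group $e^{-itH_0}$ preserves $Y_l$, because $xe^{-itH_0}=e^{-itH_0}(x+2mtD^{2m-1})$. So does $e^{-itH}$, because $V$ is bounded on $Y_l$. By \eqref{app_Moser} and Gronwall's lemma the iterates, and hence $u$, are bounded by $C_T\ep$ in $Y_l$.

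Put $r=2m-1\ge3$. Interpolation between $H^r$ and $\<x\>^{-1}L^2$ gives $|u|\le C_T\ep\<x\>^{-1+1/2r}$, which proves the first bound. The second is immediate if $l=m+1$. Otherwise $p\ge r$, and it follows from
$$
1+(r-1)\Big(1-\frac1{2r}\Big)\ge\frac{(r+1)^2}{2r}=q.
$$

Finally let $y_n(t)=\sum_{a\le m}\|S^au^{(n)}(t)\|$. By \eqref{app_Moser} on the lines $y=\mathrm{const}$ in each slab $2^{-i-1}t\le t'\le2^{-i}t$, the $S$-derivatives of the nonlinearity are bounded in $L^2([0,t]\times\R)$ by $C_T\|y_n\|_{L^2(0,t)}$. Then \eqref{commute} and \eqref{Sint} give $y_{n+1}(t)^2\le C\ep^2+C_T\int_0^ty_n^2$. Hence $y_n\le C_T\ep$, and the last two bounds follow by weak convergence.
\end{proof}

\section{Estimates for some integrals related to the wave operator}\label{section_integrals}

\subsection{Estimates for the linear flow}

\begin{lemma}\label{lemma_decay}
For $t\ge1$ and $\lambda=\lambda(t,x)$ we have
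\begin{equation}\label{decay}
|T_\psi(e^{-it\omega}g)(x)|\lesssim t^{-1/2}\,\ul\lambda^s\lambda^{\frac12-m}\|g\|_\X\lesssim t^{-\sigma}\|g\|_\X.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|g\|_\X=1$ and $X=t\lambda^{2m-1}$. On $\{\kappa/2\le|\xi|\le\kappa\}$ the supremum and the total variation of $g$ are $O(\ul\kappa^s\kappa^{-1/2})$. The non-evanescent terms of $\psi$ have the phases $\pm x\xi-t\omega$. Their second derivative has size $t\kappa^{2m-2}$. Their first derivative is monotone, and has size $t\kappa^{2m-1}+|x|$ unless $\kappa\approx|k|$. An evanescent term is an amplitude whose supremum and variation are $O(\<\kappa x\>^{-1})$, with the phase $-t\omega$. By van der Corput's lemma, this dyadic region contributes at most
\begin{equation}\label{dyadic}
C\ul\kappa^s\kappa^{1/2}(1+t\kappa^{2m}+\kappa X)^{-\gamma},\qquad\gamma=\begin{cases}1/2&\text{if }\kappa\approx|k|,\\1&\text{otherwise.}\end{cases}
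\end{equation}
The sum over dyadic $\kappa\lesssim\lambda$ is $O(\ul\lambda^sX^{-1/2})$. Since $s+\frac12<2m$, the remaining sum is $O(\ul\lambda^s\lambda^{1/2}(\lambda X)^{-1})$, and $\lambda X\ge1$. This proves the first inequality. The second follows from $\lambda\ge t^{-1/2m}$.
\end{proof}

We fix $0<\eta<1/6$, to be chosen small later, and put
$$
s'=\min\{s,m-\tfrac12\}-\eta.
$$

\begin{lemma}\label{lemma_smoothing}
If $\Psi$ is admissible, then
$\big[\|T_\Psi e^{-it\omega}g\|_{L^2(I_j(t))}\big]_T\lesssim\ul{\lambda_j}(T)^{s'}\|g\|_\B$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_j(T)$. For the part of $g$ in $|\xi|\le\lambda$ we use the $L^2$-boundedness of $T_\Psi$. For fixed $x$, Plancherel's theorem in $t$ gives
$$
\int_\R|T_\Psi(e^{-it\omega}g)(x)|^2dt\lesssim\int|\xi|^{1-2m}|g|^2d\xi.
$$
Since $|x|\lesssim T\lambda^{2m-1}$ in the region considered, the part in $\kappa/2\le|\xi|\le\kappa$ contributes $O((\lambda/\kappa)^{m-1/2}\ul\kappa^{s'}\|g\|_\B)$. We sum over dyadic $\kappa>\lambda$, using $s'<m-\frac12$.
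\end{proof}

\subsection{Low energy estimate for a localized source}

\begin{lemma}\label{lemma_low}
Let $\Psi$ be admissible, $X\gtrsim1$, $t\ge0$ and $t\kappa^{2m-1}\lesssim X$. Let $F(x)$ be supported in $|x|\lesssim X$, and let $b\ge0$.
\begin{itemize}
\item[(1)] We have
$$
\|\Lambda^be^{it\omega}T_\Psi^*F\|_{L^2(|\xi|\le\kappa)}\lesssim\<\kappa X\>^b\|F\|.
$$
If $\Psi=\psi$, the right side can be multiplied by $\min\{1,\kappa X\}^{\nu+1/2}$.
\item[(2)] Suppose also that $X=t\mu^{2m-1}$ with $\mu X\gtrsim1$, and that $|x|\approx X$, $|x|\ge R$ and $|k(t,x)|\ge2\kappa$ on $\supp F$. Then, for any $l$, both statements hold with $\|F\|$ replaced by $(\mu X)^{-l}\sum_{i\le l}\|Z^iF\|$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $t\omega\lesssim\kappa X$, and $(\xi\partial_\xi)^b\Psi$ is a sum of admissible kernels multiplied by $(x\xi)^i$, $i\le b$. So it suffices to prove the first estimate for $b=0$. In case (1) it is the $L^2$-boundedness of $T_\Psi$.

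In case (2) write $F=e^{i\phi}A$ and note that $\partial_x\phi=k$. On $\pm x>0$, the terms of $T_\Psi^*F$ have the phases $\phi-\overline{\zeta_n}|x\xi|$, $0\le n\le m$. Their $x$-derivative $k\mp\overline{\zeta_n}|\xi|$ has modulus comparable to $\mu$. After $l$ integrations by parts, $A$ is replaced by
$$
(\mu X)^{-l}\sum_{i\le l}a_i(x,\xi)(x\partial_x)^iA,\qquad|a_i|+\mu|\partial_\xi a_i|\lesssim1.
$$
The non-evanescent terms are now estimated by \eqref{app_sep}, and the evanescent ones by taking absolute values.

For the additional factor we may assume $\kappa X\le c/2$, with $c$ a small constant. By Lemma \ref{lemma_psi}, $T_\psi^*F$ extends holomorphically from each half-line to $|\xi|\le c/X$ and vanishes to order $\nu$ at $0$. It is $O(X^{1/2}\|F\|)$ on this disc. In case (2) the same integrations by parts apply on the disc, so $\|F\|$ can be replaced as stated. Cauchy's estimates give
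$$
|(\xi\partial_\xi)^bT_\psi^*F|\lesssim(|\xi|X)^\nu X^{1/2}\|F\|,\qquad|\xi|\le\kappa,
$$
with the same replacement. Integration in $\xi$ completes the proof.
\end{proof}

We decompose a function $h$ dyadically in $\<x\>$, and use that $q>m$ and $\<\kappa X\>^m\min\{1,\kappa X\}^{\nu+1/2}\lesssim\kappa^sX^m$ for $\kappa\le1\le X$. Part (1) then gives
\begin{equation}\label{data}
\|\Lambda^be^{it\omega}T_\psi^*h\|_{L^2(|\xi|\le\kappa)}\lesssim\kappa^s\|\<x\>^qh\|,\qquad b\le m,\quad0\le t\le1,\quad\kappa\le1.
\end{equation}
Together with \eqref{commute}, this shows that $\Sigma\subset\X_H$.

\section{Weighted estimates}\label{section_weighted}

In this section $\ep=\|u_0\|_\Sigma\le1$, and $u$ solves \eqref{NLS} on $[0,T_*]$, $T_*\ge2$, with
\begin{equation}\label{standing}
|u|\le1,\qquad t|u|^{p-1}\le1.
\end{equation}
Implicit constants do not depend on $T_*$. We put $F=N(u)$ and introduce the profile $f(t)=e^{it\omega}T_\psi^*u(t)$, which satisfies $i\partial_tf=e^{it\omega}T_\psi^*F$. The source is measured by
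$$
\N(t)=\sum_{j\ge0}\ul{\lambda_j}(t)^{-s}|F|_{m,j}(t),\qquad\I(t)=\ep+\int_{1/2}^t\N(t')dt'.
$$
The {\it slow part} of $u$ in the $j$-th region is $\Pi_ju$, where $\Pi_j=\chi(32D/\lambda_j(t))\beta_j$. This operator commutes with $S$. For $1\le T\le T_*$ we define
\begin{align*}
\E(T)&=\sup_{j\ge0}\ \ul{\lambda_j}(T)^{-s'}\big[|u|_{m,j}\big]_T,\\
\E_1(T)&=\sup_{j\ge0}\ \ul{\lambda_j}(T)^{-s'}\sum_{a\le m}\big[\|S^au\|_{L^2(I_j)}\big]_T,\\
\E_2(T)&=\sup_{j\ge j_0}\ \ul{\lambda_j}(T)^{-s'}2^{jm}\big[\|\Pi_ju\|\big]_T.
\end{align*}
The aim is the following estimate.

\begin{theorem}\label{theorem_weighted}
The function $\E$ is bounded on $[1,T_*]$. For $1\le T\le T'\le T_*$ we have
\begin{gather}
\E(T)\lesssim\I(T)+T[\N]_T,\label{main_E}\\
\|f(T)\|_\X\lesssim\I(T),\qquad\|f(T')-f(T)\|_\X\lesssim\int_{T/2}^{T'}\N(t)dt.\label{main_f}
\end{gather}
\end{theorem}

It follows from the next three propositions.

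\subsection{The profile and the $S$-derivatives}

\begin{proposition}\label{prop_S}
The estimates \eqref{main_f} hold, $\E_1$ is bounded on $[1,T_*]$, and $\E_1(T)\lesssim\I(T)+T[\N]_T$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma_local}, $\E_1$ is bounded on $[1,T_*]$ and $\E_1(T)\lesssim\ep$ for $T\le2$. So we only consider times $t\ge1$.

{\it Step 1: Decomposition.} Let $G_j=(1-\chi(2t))e^{it\omega}T_\psi^*\beta_jF$ and
$$
G^L=\sum_j\chi(8\xi/\lambda_j(t))G_j,\qquad G^H=\sum_j\big(1-\chi(8\xi/\lambda_j(t))\big)G_j.
$$
These functions vanish for $t\le1/2$. For $t\ge1$ we have $f=g+f^L+f^H$, where $f^{L}=-i\int_0^tG^{L}dt'$, $f^{H}=-i\int_0^tG^{H}dt'$ and
$$
g=T_\psi^*u_0-i\int_0^1\chi(2t)e^{it\omega}T_\psi^*F\,dt.
$$
We claim that
\begin{equation}\label{g}
\|\Lambda^ag\|_\B\lesssim\ep,\qquad a\le m.
\end{equation}
Indeed, $(-\Lambda)^ag=\hat S^ag$ is $O(\ep)$ in $L^2$ by \eqref{commute}, \eqref{Sint} and Lemma \ref{lemma_local}. For $\kappa\le1$ in \eqref{BX} we use \eqref{data} and Lemma \ref{lemma_local}.

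{\it Step 2: Estimates of the source.} We next show that
\begin{align}
\|\hat S^aG^H(t)\|_\B+\|\Lambda^aG^L(t)\|_\B&\lesssim\N(t),&&a\le m,\label{G1}\\
\|\Lambda^b\hat S^aG^L(t)\|&\lesssim t^{-s/2m}\N(t),&&a+b\le m-1.\label{G2}
\end{align}
Put $n_j=|F|_{m,j}+|F|_{m,j+1}$. The cutoffs $\chi(8\xi/\lambda_j)$ commute with $\hat S$, and their $\xi\partial_\xi$-derivatives are bounded.

By \eqref{commute}, the $j$-th term of $\hat S^aG^H$ has $L^2$-norm $O(n_j)$. It is supported in $|\xi|\ge\lambda_j/8$, so its $\B$-norm is $O(\ul{\lambda_j}^{-s}n_j)$.

The $j$-th term of $G^L$ is supported in $|\xi|\le\lambda_j/4$. We apply Lemma \ref{lemma_low} with $X=X_j$ and $\mu=\lambda_j$, using part (1) for $j<j_0$ and part (2) with $l=m$ for $j\ge j_0$. For $\kappa\le\lambda_j/4$ this gives
$$
\|\Lambda^aG_j\|_{L^2(|\xi|\le\kappa)}\lesssim\<\kappa X_j\>^m\min\{1,\kappa X_j\}^{\nu+1/2}(\lambda_jX_j)^{-m}n_j\lesssim(\kappa/\lambda_j)^sn_j.
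$$
Since $\min\{1,\kappa/\lambda_j\}\le\ul\kappa/\ul{\lambda_j}$ for all $\kappa>0$, \eqref{G1} follows.

For \eqref{G2} we first use \eqref{commute}. We then apply Lemma \ref{lemma_low} to the functions $\beta_jS^{a'}F$, $a'\le a$, with $\kappa=\lambda_j/4$ and $l=b+1$. The $j$-th term is $O(2^{-j}n_j)$, and $2^{-j}\le t^{-s/2m}\ul{\lambda_j}^{-s}$.

{\it Step 3: Proof of \eqref{main_f}.} By \eqref{Sint},
$$
\Lambda f^H(t)=-2mitG^H(t)+i\int_0^t(\hat S+2m)G^Hdt'.
$$
By \eqref{trace},
$$
t\|G^H(t)\|_\B\lesssim t\sum_j\ul{\lambda_j}^{-s}\|\beta_jF(t)\|\lesssim\int_{t/2}^t\N dt'.
$$
These formulas, \eqref{g} and \eqref{G1} prove \eqref{main_f}.

{\it Step 4: The bound for $\E_1$.} The operators $\hat S$ and $-\Lambda$ commute, and their difference is $2mt\partial_t$. Hence, for $a\le m$,
\begin{align*}
\hat S^af&=(-\Lambda)^ag-i\int_0^t\big((-\Lambda)^aG^L+(\hat S+2m)^aG^H\big)dt'+e_a,\\
e_a&=-2mi\sum_{a'+b=a-1}(-\Lambda)^b\hat S^{a'}(tG^L).
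\end{align*}
We insert this in the first formula of \eqref{commute}. The first two terms are estimated by Minkowski's inequality, Lemma \ref{lemma_smoothing}, \eqref{g} and \eqref{G1}. They contribute $O(\I(T))$ to $\E_1(T)$. By \eqref{G2}, $\|e_a(t)\|\lesssim t^{1-s/2m}\N(t)$. Since $T^{-s/2m}\le\ul{\lambda_j}(T)^{s'}$, this term contributes $O(T[\N]_T)$.
\end{proof}

\subsection{The slow part}

\begin{proposition}\label{prop_slow}
$\E_2$ is bounded on $[1,T_*]$, and $\E_2(T)\lesssim\I(T)$.
\end{proposition}

\begin{proof}
Fix $t\in[1/2,T_*]$ and $j\ge j_0$, and write $\lambda=\lambda_j(t)$ and $X=X_j(t)$. Let $\gamma(x)$ be a smooth function of $x/X$, supported in $J=\{mX/4\le|x|\le6mX\}$ and equal to $1$ for $mX/2\le|x|\le5mX$. Note that $V=0$ on $J$. For $\|h\|=1$ and $0\le t'\le t$ put
$$
w(t')=e^{i(t-t')H_0}\chi(8D/\lambda)\Pi_j^*h.
$$
Since $\beta_j$ is a smooth function of $x/X$ and $\lambda X=2^j$, we have $\|w(t)-\Pi_j^*h\|\lesssim2^{-jm}$.

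For $|\xi|\le\lambda/4$ we have $t|\omega'(\xi)|\le X/16$. So the kernel of $(D/\lambda)^ie^{i(t-t')H_0}\chi(8D/\lambda)$ is $O(\lambda(\lambda|x|)^{-L})$ for $|x|\ge X$ and all $i,L$. The distance between $\supp\beta_j$ and $\supp(1-\gamma)$ is at least $X$. Therefore
$$
\|[H_0,\gamma]w(t')\|\lesssim\lambda^{2m-1}X^{-1}2^{-jm}=t^{-1}2^{-jm}.
$$
We integrate the identity $i\partial_{t'}\<u,\gamma w\>=\<F,\gamma w\>+\<u,[H_0,\gamma]w\>$ over $[0,t]$ and take the supremum over $h$. This gives
\begin{equation}\label{slow}
\begin{aligned}
2^{jm}\|\Pi_ju(t)\|&\lesssim2^{jm}\|\gamma u_0\|+2^{jm}\int_0^t\|\chi(8D/\lambda)\gamma F(t')\|dt'\\
&\quad+\|u(t)\|_{L^2(J)}+\frac1t\int_0^t\|u(t')\|_{L^2(J)}dt'.
\end{aligned}
\end{equation}
Since $1\lesssim X$ and $\lambda\lesssim X^{1/(2m-1)}$, we have $2^{jm}X^{-q}=\lambda^mX^{m-q}\lesssim\ul\lambda^m$. By Lemma \ref{lemma_local}, the first term and the part $t'\le1$ of the second are $O(\ul\lambda^m\ep)$. The same lemma with $T=T_*$ shows that $\E_2$ is bounded on $[1,T_*]$.

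Now let $\mu=(X/t')^{1/(2m-1)}\ge\lambda$. On $J$ we have $|k(t',x)|\approx\mu$, $|k(t',x)|\ge\lambda/2$ and $\tau(t',x)\ge2^{j-4}$. For $t'\ge1$, Lemma \ref{lemma_low}(2) with $\Psi=e^{ix\xi}$ gives
$$
2^{jm}\|\chi(8D/\lambda)\gamma F(t')\|\lesssim(\lambda/\mu)^m\ul\mu^s\N(t')\le\ul\lambda^s\N(t').
$$
Finally, $\|u(t')\|_{L^2(J)}\lesssim\ul\mu^s\I(t)$. For $t'\ge1$ this follows from \eqref{decay} and \eqref{main_f}. For $t'\le1$ it follows from $\|u(t')\|\le\ep$ and $\mu\gtrsim1$. We have $\ul\mu\le\ul\lambda(t/t')^{1/(2m-1)}$ and $s<2m-1$. So the second line of \eqref{slow} is $O(\ul\lambda^s\I(t))$, and the proposition follows.
\end{proof}

\subsection{The $Z$-derivatives}

\begin{proposition}\label{prop_Z}
$\E(T)\lesssim\E_1(T)+\E_2(T)$.
\end{proposition}

\begin{proof}
The operator $L=xD-2mtD^{2m}$ commutes with $S$, and \eqref{NLS} reads $Lu=-iSu+2mt(Vu+F)$. Thus $v=S^au$ satisfies
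\begin{equation}\label{Lv}
Lv=-iS^{a+1}u+2mS^a(tVu+tF).
\end{equation}
We prove that
\begin{equation}\label{claim}
\big[\|S^aZ^bu\|_{L^2(I_j)}\big]_T\lesssim\ul{\lambda_j}(T)^{s'}\big(\E_1(T)+\E_2(T)\big),\qquad j\ge1,\quad a+b\le m,
\end{equation}
by induction on $a+b$ and, for fixed $a+b$, on $b$. The case $b=0$ is trivial. Consider a pair $(a,b+1)$. By \eqref{Moser} and \eqref{standing}, the derivatives of $tF$ of order at most $a+b$ obey the bound in \eqref{claim}.

{\it Case (i): $j\le j_0$.} In the variable $y=xt^{-1/2m}$, $I_j$ is a fixed pair of intervals and $L=yD_y-2mD_y^{2m}$. So the norm of $v$ in $H^{2m}$ is controlled by the $L^2$-norms of $v$ and $Lv$ on these intervals. The $S$-derivatives of $tV$ are bounded there, since $\tau\ge1$ and $|x|\le R$ force $t\lesssim1$. Hence \eqref{claim} follows from \eqref{Lv}.

{\it Case (ii): $j>j_0$.} On $I_j$ we have $\beta_{j-1}+\beta_j=1$. So it suffices to estimate $Z^{b+1}\beta_jv$ for $j\ge j_0$. On $\supp\beta_j$ we have $V=0$. Fix $t$, and put $h=2^{-j}$, $y=x/X_j(t)$ and $k_0(y)=k(1,y)$. Then $\beta=\beta_j$ is a fixed function in $C_0^\infty(\R\setminus\{0\})$, and
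$$
hL=y\,hD_y-2m(hD_y)^{2m},\qquad Z=iy\nabla,\qquad\nabla:=D_y-h^{-1}k_0.
$$
Let $\mathcal D$ be the class of operators $\sum_{i\le2m-1}a_i(y;h)(hD_y)^i$ whose coefficients are polynomial in $h$ and smooth for $y\ne0$. This class is stable under commutation with $\nabla$, and $[L,\beta]\in\mathcal D$. Since $y=2mk_0^{2m-1}$, we can write $L=P\nabla+P'$ with $P,P'\in\mathcal D$, where $P$ has the principal symbol
$$
\frac{y\xi-2m\xi^{2m}}{\xi-k_0}=-2m\xi\,\frac{\xi^{2m-1}-k_0^{2m-1}}{\xi-k_0}.
$$
Near $\supp\beta$ this symbol is elliptic of order $2m-1$ away from $\xi=0$. Commuting, we obtain
$$
P\nabla^{b+1}\beta v=\nabla^b\beta Lv+\sum_{i\le b}P_i\nabla^iv,
$$
where the $P_i\in\mathcal D$ have coefficients supported in $\supp\beta$. By \eqref{Lv}, $v\in H^{2m}$ near $\supp\beta$ for almost every $t$. So we may apply \eqref{app_elliptic} to $\nabla^{b+1}\beta v$ with $\chi_1=\chi(128\,\cdot)$, provided $j_0$ is large. By \eqref{app_pseudo},
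$$
\|\chi_1(hD_y)\nabla^{b+1}\beta v\|\lesssim h^{-b-1}\|\chi(32hD_y)\beta v\|+\|\beta v\|.
$$
In the original variable we conclude that
$$
\|Z^{b+1}\beta_jv\|\lesssim\sum_{i\le b}\Big(\|Z^iLv\|_{L^2(I_j\cup I_{j+1})}+\|Z^iv\|_{L^2(I_j\cup I_{j+1})}\Big)+2^{j(b+1)}\|\Pi_jv\|.
$$
The sum is controlled by \eqref{Lv} and the induction hypothesis. For the last term, $b+1\le m-a$ and $\Pi_jv=S^a\Pi_ju$. The interpolation inequality on an interval in the variable $\log t$ gives
$$
2^{j(m-a)}\big[\|S^a\Pi_ju\|\big]_T\lesssim2^{jm}\big[\|\Pi_ju\|\big]_T+\big[\|\beta_jS^mu\|\big]_T.
$$
This proves \eqref{claim}, and completes the proof of Theorem \ref{theorem_weighted}.
\end{proof}

\section{Scattering and modified scattering}\label{section_scattering}

We prove Theorems \ref{theorem_1} and \ref{theorem_2} by one continuity argument. Let
$$
\varpi(\lambda)=\begin{cases}\ul\lambda^s\lambda^{\frac12-m}&\text{if }\nu<m,\\
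\min\{\lambda,\lambda^{-1}\}^{1/3}&\text{if }\nu=m.\end{cases}
$$
In both cases $\ul\lambda^s\lambda^{\frac12-m}\le\varpi(\lambda)$, and $t^{-1/2}\varpi(\lambda(t,x))\lesssim t^{-\sigma}$. Assume that
\begin{equation}\label{boot}
|u(t,x)|\le K t^{-1/2}\varpi(\lambda(t,x)),\qquad1/2\le t\le T_*,
\end{equation}
with $K=\ep^{1/2}$. We shall deduce \eqref{boot} with $K=C\ep$, where $C$ is independent of $T_*$.

This suffices for global existence and part (1) of both theorems. Indeed, on bounded intervals in $t\ge1/2$ we have $\varpi^{-1}\lesssim\<x\>^{1/2}$. By Lemma \ref{lemma_local}, the best constant in \eqref{boot} is therefore continuous in $T_*$, and it is $O(\ep)$ for $T_*=2$ when $\ep$ is small.

Since $\sigma(p-1)\ge1$, \eqref{standing} holds for small $\ep$. By \eqref{Moser} and \eqref{boot},
\begin{equation}\label{nonlinear}
T[\N]_T\lesssim K^{p-1}\E(T)\,T\sum_j\ul{\lambda_j}^{\,s'-s}\big(T^{-1/2}\varpi(\lambda_j)\big)^{p-1}\lesssim K^{p-1}T^{-\rho}\E(T),
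\end{equation}
where $\lambda_j=\lambda_j(T)$. Let us check the last inequality. The terms with $\lambda_j\ge1$ have a geometric sum.
\begin{itemize}
\item If $\nu=m$, the terms with $\lambda_j\le1$ contain the factor $\lambda_j^{(p-1)/3-1/2-\eta}$, whose exponent is positive. So \eqref{nonlinear} holds with $\rho=(p-3)/2$.
\item If $\nu<m$, then $s-s'=\eta$ and $\lambda_j\ge T^{-1/2m}$. So it holds with $\rho=\sigma(p-1)-1-\eta/2m$, which is positive for $p>p_c$ and small $\eta$.
\end{itemize}

Let $e_n=\sup\{\E(T):1\le T\le\min(2^n,T_*)\}$, which is finite. Since $K^{p-1}\le\ep$, \eqref{main_E} and \eqref{nonlinear} give
\begin{equation}\label{Gronwall}
e_n\le C\ep+C\ep\sum_{i=0}^n2^{-i\rho}e_i.
\end{equation}

\subsection{The supercritical case}

\begin{proof}[Proof of Theorem \ref{theorem_1}]
Here $\rho>0$. For small $\ep$, \eqref{Gronwall} gives $\E(T)\lesssim\ep$, and then \eqref{nonlinear} gives $\I(T)\lesssim\ep$. By \eqref{main_f} and \eqref{decay}, \eqref{boot} holds with $K=C\ep$. This proves (1).

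With this value of $K$, \eqref{nonlinear} gives $\int_{t/2}^\infty\N dt'\lesssim\ep^pt^{-\rho}$. By \eqref{main_f}, $f(t)$ has a limit $f_+$ in $\X$, and $\|f(t)-f_+\|_\X\lesssim\ep^pt^{-\rho}$. Part (2) follows with $u_+=T_\psi f_+$, from \eqref{decay} and $\X\subset L^2$.
\end{proof}

\subsection{The cubic case}

\begin{proof}[Proof of Theorem \ref{theorem_2}]
Now $\nu=s=m$ and $\rho=0$ in \eqref{Gronwall}. Fix $\delta>0$, small in terms of $m$. For small $\ep$, \eqref{Gronwall} and \eqref{nonlinear} give $\E(t)+\I(t)\lesssim\ep t^\delta$. Define $A$ by
$$
u(t,x)=t^{-1/2}e^{i\phi}A(t,x/t).
$$
By \eqref{main_f} and \eqref{decay},
\begin{equation}\label{crude}
|A(t,v)|\lesssim\ep t^\delta\min\{\lambda,\lambda^{-1}\}^{1/2},\qquad\lambda=\lambda(t,tv).
\end{equation}
Put $k_0=k(1,v)$, $d(v)=\min\{|k_0|,|k_0|^{-1}\}$ and $t_v=t_0d(v)^{-1/(6\delta)}$. Here $t_0$ is a large constant, and $t_v=\infty$ if $v=0$.

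{\it Step 1: Times $t\le t_v$.} In this range $\min\{\lambda,\lambda^{-1}\}\lesssim d(v)+t^{-1/2m}\lesssim t^{-6\delta}$. So \eqref{crude} gives
\begin{equation}\label{early}
|A(t,v)|\lesssim\ep\varpi(\lambda)\lesssim\ep t^{-2\delta}.
\end{equation}

{\it Step 2: An equation along rays.} Let $t\ge t_v$, so that $t^{-C\delta}\le|v|\le t^{C\delta}$ with $C=C(m)$. On the interval $J=\{v':|v'-v|\le t^{-1/2}\}$ we have $|v'|\approx|v|$, $V(tv')=0$ and $\tau(t,tv')\ge1$. Moreover $tJ$ meets a bounded number of the sets $I_j(t)$. Since $m\ge2$, $\E(t)$ controls $Zu$ and $SZu$. So \eqref{trace} and \eqref{crude} give
\begin{equation}\label{H1}
\|A(t)\|_{L^\infty(J)}+\|\partial_vA(t)\|_{L^2(J)}\lesssim\ep t^{C\delta}.
\end{equation}

Write $(k_0+t^{-1}D_v)^{2m}=\sum_{l=0}^{2m}t^{-l}Q_l$. The operator $Q_l$ has order $l$, and on each half-line its coefficients are multiples of powers of $|v|$. Since $2mk_0^{2m-1}=v$, we have $Q_0=k_0^{2m}$ and $Q_1=vD_v-i/2$. As $\partial_t\phi=-k^{2m}$, these two terms cancel against $i\partial_t$, and \eqref{NLS} becomes
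$$
i\partial_tA=\frac\alpha t|A|^2A+\sum_{l=2}^{2m}t^{-l}Q_lA\qquad\text{on }J.
$$
Take $\varrho\in C_0^\infty((-1,1))$ with integral $1$, and let $\varrho_t=t^{1/2}\varrho(t^{1/2}\cdot)$ and $\tilde A=A*\varrho_t$. By \eqref{H1}, $|A(t,v')-\tilde A(t,v)|\lesssim\ep t^{-1/4+C\delta}$ for $v'\in J$. Since $\partial_t\varrho_t$ has mean zero, $|A*\partial_t\varrho_t|\lesssim\ep t^{-5/4+C\delta}$. Moving all derivatives but one onto $\varrho_t$, we also get
$$
t^{-l}|(Q_lA)*\varrho_t|\lesssim\ep t^{-l/2-1/4+C\delta}.
$$
Thus, for $\delta$ small enough and $t\ge t_v$,
\begin{equation}\label{ODE}
i\partial_t\tilde A=\frac\alpha t|\tilde A|^2\tilde A+O(\ep t^{-9/8}),\qquad A-\tilde A=O(\ep t^{-1/8}).
\end{equation}

{\it Step 3: Proof of (1).} Since $\alpha$ is real, \eqref{ODE} and \eqref{early} give, for $t\ge t_v$,
$$
|A(t,v)|\le|A(t_v,v)|+C\ep t_v^{-1/8}\lesssim\ep d(v)^{1/3}.
$$
In this range $\lambda\approx|k_0|$. Together with \eqref{early}, this is \eqref{boot} with $K=C\ep$.

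{\it Step 4: Proof of (2).} By \eqref{ODE}, $|\tilde A(t,v)|^2=\ell(v)+O(\ep^2t^{-1/8})$ for some $\ell(v)$. Then $\partial_t(\tilde Ae^{i\alpha\ell\log t})=O(\ep t^{-9/8})$. Let $U(v)$ be the limit of $\tilde Ae^{i\alpha\ell\log t}$ for $v\ne0$, and $U(0)=0$. Then $|U|^2=\ell$, $|U|\lesssim\ep d^{1/3}$ and
\begin{equation}\label{asym}
\big|A(t,v)-U(v)e^{-i\alpha|U(v)|^2\log t}\big|\lesssim\ep t^{-2\delta}.
\end{equation}
For $t\ge t_v$ this was just shown. For $t\le t_v$ both terms are $O(\ep t^{-2\delta})$. This is the $L^\infty$-bound on $r$. It also shows that $U$ is the uniform limit of $Ae^{i\alpha|A|^2\log t}$, so $U$ is continuous.

The group $e^{-itH}$ is uniformly bounded on $H^{2m}=D(H)$. By (1), \eqref{app_Moser} and Gronwall's lemma, $\|u(t)\|_{H^{2m}}\lesssim\ep t^{C\ep^2}$. Since $\partial_t\|xu\|\le2m\|D^{2m-1}u\|$, we get $\|vA(t)\|\lesssim\ep t^{C\ep^2}$. So the $L^2$-norm of $A(t)$ on $|v|\ge t^\delta$ tends to zero. On $|v|\le t^\delta$ the left side of \eqref{asym} tends to zero in $L^2$. As $\|A(t)\|=\|u_0\|$, we conclude that $\|U\|=\|u_0\|$ and $\|r(t)\|\to0$.
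\end{proof}

\section{Sharpness of the decay rate and of the critical exponent}\label{section_sharp}

Here we prove Theorem \ref{theorem_3}. Let $g_+=T_\psi^*u_+\in\X$ and $v(t)=e^{-itH}u_+$. By \eqref{decay}, $\|v(t)\|_{L^\infty}\lesssim t^{-\sigma}$.

\subsection{The case $\nu\ge m-1$}
In this case $\sigma=1/2$ and $p_c=3$. For $g\in C_0^\infty(\R\setminus\{0\})$ let $w(t)=T_\psi e^{-it\omega}g$. An integration by parts in $\xi$ gives $\|xw(t)\|\lesssim t$, so $\|w(t)\|_{L^1}\lesssim t^{1/2}$. Since $\<v,w\>=\<g_+,g\>$ is constant, part (1) holds for every $u_+\ne0$.

To prove (2), we use the definition of $W_+$ and the stationary phase formula for $e^{-itH_0}$, extended to $L^2$ by density. They give $\|v-v_\infty\|+\|w-w_\infty\|\to0$, where
$$
v_\infty=(it\omega''(k))^{-1/2}e^{i\phi}g_+(k),\qquad w_\infty=(it\omega''(k))^{-1/2}e^{i\phi}g(k).
$$
The functions $u$ and $v$ are $O(t^{-1/2})$, and so is $v_\infty$ on $\supp w_\infty$. In $\<N(u),w\>$ we replace successively $u$ by $v$, $w$ by $w_\infty$ and $v$ by $v_\infty$. Each step costs $o(t^{-(p-1)/2})$. Hence
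$$
i\partial_t\<u,w\>=\<N(u),w\>=t^{-\frac{p-1}2}\Big(\alpha\int(\omega'')^{-\frac{p-1}2}|g_+|^{p-1}g_+\overline g\,d\xi+o(1)\Big).
$$
The function $\<u,w\>$ is bounded and $p\le3$. So the integral vanishes for every $g$, and $u_+=0$.

\subsection{The case $\nu\le m-2$}
Now $\sigma=(\nu+1)/2m<1/2$ and $s=\nu+\frac12$. By Lemma \ref{lemma_psi} there is a nonzero function $\varphi=O(\<x\>^\nu)$ such that, on one of the half-lines, $\psi=\xi^\nu\varphi+O((|\xi|\<x\>)^{\nu+1})$ for $|\xi|\le1$. Let $0\le g\in C_0^\infty$ be nonzero and supported in this half-line. Put $\theta=t^{-1/2m}$ and $w=T_\psi(e^{-it\omega}g(\cdot/\theta))$. By admissibility $|w|\lesssim\theta\<\theta x\>^{-2}$, so $\|w\|_{L^1}\lesssim1$. If $u_+\in\mathcal S$ and $\<u_+,\varphi\>\ne0$, then
$$
\|v(t)\|_{L^\infty}\gtrsim|\<v(t),w\>|=\Big|\int g_+(\xi)g(\xi/\theta)d\xi\Big|\gtrsim\theta^{\nu+1}=t^{-\sigma}
$$
for large $t$. This proves (1).

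For (2), let $v_T(t,y)=T^\sigma v(Tt,T^{1/2m}y)$ for $1\le t\le2$, and define $u_T$ in the same way. By \eqref{decay},
\begin{equation}\label{vT}
|v_T(t,y)|\lesssim\<y\>^{-\frac{m-\nu-1}{2m-1}}.
\end{equation}
By \eqref{dyadic}, the frequencies $|\xi|\ge LT^{-1/2m}$ contribute $O(L^{\nu+1-m})$ to $v_T$, uniformly in $T$. The remaining part has first derivatives bounded by $C_L$ on $|y|>RT^{-1/2m}$, because $|\partial_x\psi|\lesssim|\xi|$ for $|x|>R$. So the functions $v_T$ are uniformly equicontinuous on each of the regions $\pm y>RT^{-1/2m}$.

Let $v_*$ be a locally uniform limit of $v_T$ on $y\ne0$ along a sequence $T\to\infty$. By assumption $u_T-v_T\to0$ uniformly. On $|y|>RT^{-1/2m}$ we have
$$
(i\partial_t-D_y^{2m})(u_T-v_T)=T^{1-\sigma(p-1)}N(u_T).
$$
The left side tends to zero in the sense of distributions, and $1-\sigma(p-1)\ge0$. Hence $N(v_*)=0$ and $v_*=0$. By equicontinuity and \eqref{vT}, $v(t,x)=o(t^{-\sigma})$ uniformly in $|x|\ge R$.

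Finally, for $|x|\le R$ and small $\xi$, $\psi$ is determined by its Cauchy data at $x=R$. This gives $\psi(x,\xi)=\varphi_0(x)\psi(R,\xi)+O(|\xi|)$, where $H\varphi_0=0$ and $\varphi_0=1$ on $[R,\infty)$. The same splitting of frequencies yields $v(t,x)=\varphi_0(x)v(t,R)+o(t^{-\sigma})$. This completes the proof of Theorem \ref{theorem_3}. \qed

\appendix
\section{A short review of standard estimates}\label{appendix}

\subsection{Moser's inequality}
Let $Q$ be $\R$, a bounded interval or a rectangle, and let $\Phi\in C^l(\mathbb C;\mathbb C)$ with $\Phi(0)=0$ and $l\ge1$. Then
\begin{equation}\label{app_Moser}
\|\Phi(A)\|_{H^l(Q)}\le C\big(\|A\|_{L^\infty(Q)}\big)\|A\|_{H^l(Q)}.
\end{equation}
See \cite[Chapter 13, \S3]{Taylor}; bounded domains are handled by extension. For $\Phi=N$, homogeneity shows that the constant can be taken to be $C\|A\|_{L^\infty(Q)}^{p-1}$.

\subsection{Separation of variables}
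Let $J$ be a bounded interval, and suppose that $|a(x,\xi)|+|J||\partial_\xi a(x,\xi)|\le1$ for $\xi\in J$. Then
\begin{equation}\label{app_sep}
\Big\|\int e^{\pm ix\xi}a(x,\xi)h(x)dx\Big\|_{L^2(J)}\lesssim\|h\|.
\end{equation}
To see this, write $a(x,\xi)=a(x,\xi_0)+\int_{\xi_0}^\xi\partial_\xi a(x,\xi')d\xi'$, and use Minkowski's inequality and Plancherel's theorem.

\subsection{Semiclassical estimates}
Let $P=\sum_{i\le n}a_i(y;h)(hD)^i$, where the $a_i$ are polynomial in $h$ and smooth near a compact set $K$. Let $\chi_1\in C_0^\infty(\R)$ equal $1$ on $[-c,c]$. Suppose that $|\sum_ia_i(y;0)\xi^i|\gtrsim\<\xi\>^n$ for $y$ near $K$ and $|\xi|\ge c/2$. Then, for small $h$ and $w\in L^2$ supported in $K$,
\begin{equation}\label{app_elliptic}
\|w\|\lesssim\|\<hD\>^{-n}Pw\|+\|\chi_1(hD)w\|.
\end{equation}
Moreover, if $a\in C_0^\infty(\R)$ and $\chi_2\in C_0^\infty(\R)$ equals $1$ near $\supp\chi_1$, then for all $i$ and $L$
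\begin{equation}\label{app_pseudo}
\|\chi_1(hD)\,a\,(hD)^i(1-\chi_2(hD))\|_{L^2\to L^2}=O(h^L).
\end{equation}
Both follow from the symbolic calculus \cite[Chapters 4 and 9]{Zworski}. For \eqref{app_elliptic} one composes $P$ with the quantization of $(1-\chi_1)$ divided by its principal symbol, cut off near $K$, and absorbs the error $O(h)\|w\|$.

\end{document}
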